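\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Aut}{\mathrm{Aut}(\Gamma)}

\begin{document}

\title{A short enumeration of the \\ vertex-transitive TLF-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is TLF-planar if it can be drawn in the plane without
accumulation of vertices. Renault showed that the vertex-transitive
graphs of this kind with a given degree can be enumerated, together
with their labeling schemes. We give a short, self-contained proof. We
encode a graph by the orbits of its flags, as in a Delaney--Dress
symbol, but leave one of the three involutions undefined on the
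infinite faces. Every code is then realized by a covering argument, and
the realization is unique by a monodromy argument. Neither argument
depends on the connectivity of the graph.
\end{abstract}

\section*{Introduction}

A graph is \emph{vertex-transitive}, or simply \emph{transitive}, when
any vertex can be sent to any other by an automorphism. It is
\emph{topologically locally finite planar} (TLF-planar) when it has a
plane drawing whose vertices do not accumulate. The graphs with both
properties include the uniform tilings of the sphere and of the
Euclidean and hyperbolic planes, the regular trees, and many graphs
made of polygons assembled in a tree-like way.

The finite ones were determined by Fleischner and Imrich \cite{FI}, and
the vertex-transitive Euclidean tilings by Gr\"unbaum and Shephard
\cite{GS}. Periodic tilings with finite faces can be enumerated in all
three geometries by means of Delaney--Dress symbols \cite{Dress,Huson}.
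The TLF-planar Cayley graphs were enumerated by Renault
\cite{RenCayley}, and again by Georgakopoulos \cite{Geo} through group
presentations. Georgakopoulos and Hamann \cite{GH} later treated all
planar Cayley graphs. None of these works covers every transitive
TLF-planar graph. Such a graph may have infinite faces and infinite
vertex stabilizers, and its automorphisms need not extend to the plane.
The whole class was described by Renault \cite{Ren}, using local data
that he calls \emph{labeling schemes}. This article gives a simpler
proof of his main theorem.

\medskip
\noindent\textbf{Theorem \ref{thm:enum} (Enumeration)} \textit{There is
an algorithm which, given $d\geq 2$, enumerates the transitive
TLF-planar graphs of degree $d$, with their labeling schemes and
primitive type vectors.}
\medskip

The graphs come in finitely many families with integer parameters. All
their balls are computable, and repetitions can be removed. Renault's
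main corollary also follows in a few lines, without a separate
enumeration of the Cayley graphs.

\medskip
\noindent\textbf{Corollary \ref{cor:cayley} (Cayley checking)}
\textit{One can decide whether a graph of the enumeration is a Cayley
graph, and find presentations of all the groups of which it is one.}
\medskip

The proof in \cite{Ren} takes its facts about embeddings and faces from
\cite{RenCayley}. It colors edges and faces, develops a calculus of
edge neighborhoods and a non-deterministic automaton, and grows the
graph ball by ball. We color \emph{flags} instead. The neighborhoods
and the automaton are then replaced by three involutions of a finite
set, and the inductive construction is replaced by the fact that a
simply connected surface has only trivial coverings. Apart from
elementary plane topology and trigonometry, the proof uses only the
tree of blocks of a graph and the fact that a local isometry between
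complete connected surfaces is a covering.

Several ideas are borrowed. The invariance of the finite faces is due
to Renault, and was reproved for infinite graphs in \cite{Geo}.
Section~\ref{sec:graphs} is close to \cite{Geo}, and uses the atoms of
Mader and Watkins \cite{Mader,Watkins} and the bridges of Tutte
\cite{Tutte}. Coding by orbits of flags comes from \cite{Dress},
rebuilding a graph from its blocks from Jung and Watkins \cite{JW}, and
the regular polygons from \cite{Ren}. The covering argument is the
usual one for Poincar\'e's polygon theorem \cite{Maskit}. What we add
is a form of the coding, and a gluing construction, which handle
infinite faces and cut-vertices together with the ordinary tilings.

\section{TLF-planar transitive graphs}
\label{sec:graphs}

Graphs are simple, connected and regular of finite degree $d$. The
vertex set is $V$, and $N(A)$ is the set of vertices outside
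$A\subseteq V$ with a neighbor in $A$. A \emph{plane graph} is either a
finite graph drawn on the sphere, or an infinite graph drawn in
$\mathbb{R}^2$ with finitely many vertices in each compact set. The
TLF-planar graphs are those having such a drawing.

A \emph{disc} of a cycle $C$ is a compact region bounded by $C$. There
are two on the sphere and one in $\mathbb{R}^2$. A disc contains
finitely many vertices, hence finitely many edges. A \emph{cell} is a
disc whose interior misses the graph, and its \emph{size} is the length
of its border.

\begin{rmk}[Degree two]\label{rmk:two}
The graphs of degree $2$ are the cycles and the two-way infinite path.
Under a transitive group, their edges form one orbit or two alternating
orbits. The primitive type vector is accordingly $[n,n]$ or $[2n,2n]$
for a cycle, and it is $[\infty,\infty]$ for the path. From now on,
$d\geq 3$.
\end{rmk}

Call a finite non-empty set $A\subseteq V$ a \emph{fragment} if
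$A\cup N(A)\neq V$.

\begin{lem}[Fragments]\label{lem:frag}
In a transitive graph, every fragment has $|N(A)|\geq 3$.
\end{lem}

\begin{proof}
Choose a fragment $A$ minimizing first $\kappa=|N(A)|$ and then $|A|$,
and suppose that $\kappa\leq 2$. Let $B\neq A$ be an image of $A$ under
an automorphism. Counting closed neighborhoods gives
$|N(A\cap B)|+|N(A\cup B)|\leq 2\kappa$.

If $A$ meets $B$, then $A\cap B$ is a smaller fragment, so
$|N(A\cap B)|>\kappa$ and $|N(A\cup B)|<\kappa$. Thus $A\cup B$ is not
a fragment, and $|V|<2|A|+\kappa$. But then $V\setminus(A\cup N(A))$ is
a fragment smaller than $A$ with at most $\kappa$ neighbors, which is
impossible. Hence the images of $A$ partition $V$.

Choose $B$ meeting $N(A)$, and put $\alpha=|B\cap N(A)|$ and
$\beta=|A\cap N(B)|$. By symmetry we may assume $\alpha\leq\beta$. The
neighbors of the proper subset $B\setminus N(A)$ of $B$ lie in
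$(B\cap N(A))\cup(N(B)\setminus A)$, so there are at most
$\alpha+\kappa-\beta\leq\kappa$ of them. By minimality this subset is
empty. Thus $\alpha=\beta=|A|$. Now $|A|\geq 2$ because $d>\kappa$, so
$N(A)=B$ and $N(B)=A$. By connectivity $V=A\cup N(A)$, a contradiction.
\end{proof}

A \emph{bridge} of a cycle $C$ is a chord of $C$, or a component of
$\Gamma-C$ together with its edges to $C$. Its \emph{attachments} are
its vertices on $C$. A cycle has finitely many bridges, and each lies
on one side of it.

\begin{lem}[Finite faces]\label{lem:faces}
Let $\Gamma$ be a transitive plane graph.
\begin{enumerate}
\item[(a)] Every disc is a union of finitely many cells.
\item[(b)] A cycle bounds a cell if and only if it has a single bridge
or all its bridges are infinite.
\end{enumerate}
In particular, the borders of the cells do not depend on the drawing,
and $\Aut$ permutes them.
\end{lem}

\begin{proof}
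By Lemma~\ref{lem:frag}, a finite bridge has at least two attachments.
So a disc which is not a cell is split by a path into two discs with
fewer edges, and (a) follows by induction.

Suppose that $C$ satisfies the condition in (b). If $\Gamma$ is finite,
$C$ has a single bridge and one of its two discs is a cell. If $\Gamma$
is infinite, some bridge is infinite, hence all are, and none fits in
the disc.

Conversely, suppose that $C$ bounds a cell and has a finite bridge $B$
and another bridge $B'$. Take $B'$ infinite if $\Gamma$ is. Let
$T\subseteq B$ be a tree whose leaves are the attachments of $B$. It
cuts the side of $C$ opposite to the cell into regions. The region $R$
containing $B'$ meets $C$ along a path $P$ between two consecutive
attachments $x,y$ of $B$. Let $A$ be the set of vertices which belong
neither to $P$ nor to a bridge other than $B$ lying in $R$.

Then $N(A)\subseteq\{x,y\}$. The set $A$ is finite, because $R$ is the
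unbounded region when $\Gamma$ is infinite. It is non-empty: it
contains $B-C$, and if $B$ is a chord, it contains the inner vertices
of the other $x$--$y$ path of $C$. Finally, $\Gamma$ being simple,
$P\cup B'$ has a vertex other than $x$ and $y$, and this vertex is not
in $A$. This contradicts Lemma~\ref{lem:frag}.
\end{proof}

A face with a finite border lies in a disc, so by (a) the cells are the
finite faces of \cite{Ren}. We shall need no information on the other
faces.

\section{Local invariants}

\subsection{Flags, fans and blocks}

A \emph{flag} of a plane graph consists of a vertex $v$, an edge $e$ at
$v$, and a side of $e$. It is \emph{finite} if a cell lies along that
side, and \emph{infinite} otherwise. There are three involutions on
flags:
\begin{itemize}
\item $s_0$ moves to the other end of $e$, on the same side;
\item $s_2$ changes the side, and commutes with $s_0$;
\item $s_1$, \emph{defined on finite flags only}, moves to the other
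flag of the same cell at $v$.
\end{itemize}
The \emph{star} of $v$ is the set of its $2d$ flags, equipped with
$s_1$ and $s_2$. The orbits of $s_1$ and $s_2$ are called \emph{fans}.
If $v$ is surrounded by cells, its star is a single cyclic fan.
Otherwise each of its fans is a path, whose two ends are its only
infinite flags.

A \emph{block} is a maximal $2$-connected subgraph or an edge lying on
no cycle. The incidence graph of vertices and blocks is a tree.

\begin{lem}[Blocks]\label{lem:blocks}
Suppose that every disc is a union of cells. Then the flags of a block
$B$ at any of its vertices form one fan, and all the flags of $B$ form
one orbit of $s_0,s_1,s_2$. Every closed walk in $B$ can be contracted
using the cells whose borders lie in $B$.
\end{lem}

\begin{proof}
Consecutive edges of a fan lie on the border of a cell, hence in one
block. Conversely, two edges of $B$ at $v$ lie on a cycle. A disc of
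this cycle is filled with cells, so the two edges belong to one fan.
The second claim follows because $B$ is connected. For the last claim
it suffices to consider a cycle of $B$. The cells filling one of its
discs are linked to each other and to the cycle through common edges,
so their borders lie in $B$.
\end{proof}

\subsection{Colors}
\label{sec:colors}

Let $\Gamma$ be a transitive plane graph and $G\leq\Aut$ a transitive
group. Record each flag as a triple $(v,e,f)$, where $f$ is the border
of its cell, or $\infty$ for an infinite flag. Two flags have the same
triple only when they are the two sides, at one end, of an edge
bordering no cell. By Lemma~\ref{lem:faces}, $G$ acts on the triples.
The \emph{$G$-color} of a flag is the orbit of its triple.

We recall the invariants of \cite{Ren}. Name each edge and each cell by
its $G$-orbit, and name every other face $\infty$. The \emph{edge
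vector} $\xi$ and the \emph{face vector} $\phi$ list the names around a
vertex, the edge $\xi_i$ lying between $\phi_{i-1}$ and $\phi_i$. An
\emph{edge neighborhood} gives these vectors at both ends of an edge,
read from that edge in the same sense of rotation. The \emph{labeling
scheme} of $(\Gamma,G)$ is $(\xi,\phi,\eta)$, where $\eta$ contains one
neighborhood for each orbit of edges. These data are taken up to
rotations, reflections, exchange of the ends of an edge, and reordering
or reversal of fans.

\section{Labeling schemes}

\subsection{Flag schemes}

A \emph{flag scheme} $S$ of degree $d$ consists of:
\begin{itemize}
\item a set $D$ of \emph{colors}, each declared finite or infinite;
\item involutions $r_0,r_2$ of $D$ and an involution $r_1$ of the set
of finite colors, fixed points being allowed;
\item a cyclic word $w=x_1\cdots x_{2d}$ over $D$ in which every color
occurs.
\end{itemize}
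We require that:
\begin{enumerate}
\item[(i)] $r_0$ commutes with $r_2$ and preserves the finite colors;
\item[(ii)] $x_{2i}=r_2x_{2i-1}$, and the two colors of each
\emph{corner} $(x_{2i},x_{2i+1})$ are either both infinite, or both
finite and exchanged by $r_1$;
\item[(iii)] if $x$ and $r_2x$ are both infinite, they are equal.
\end{enumerate}
We regard $w$ as a colored star, in which $s_2$ exchanges the positions
$2i-1$ and $2i$, and $s_1$ exchanges the two positions of each finite
corner. An isomorphism of stars or of fans is a bijection preserving
the colors and commuting with $s_1$ and $s_2$.

A \emph{valid type} for $S$ is a map $k:D\to\{3,4,\dots,\infty\}$ which
is finite exactly on the finite colors and satisfies, for each of them,
\[
k(r_0x)=k(r_1x)=k(x),\qquad (r_1r_0)^{k(x)}x=x .
\]
Its \emph{type vector} is $[k(x_2),k(x_4),\dots,k(x_{2d})]$. Let $p(x)$
be the period of $x$ under $r_1r_0$. It depends only on the orbit $[x]$
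of $x$ under $r_0$ and $r_1$. The valid types are therefore given by
$k(x)=p(x)\,n_{[x]}\geq 3$, with one integer parameter $n_{[x]}$ for
each orbit of finite colors. The type vector written with these
parameters as formal letters is the \emph{primitive type vector} of
$S$.

A \emph{realization} of $(S,k)$ is a plane graph in which every disc is
a union of cells, with its flags colored by $D$ so that:
\begin{itemize}
\item every star is isomorphic to $w$;
\item if a flag $a$ has color $x$, then $s_ia$ has color $r_ix$
whenever it is defined;
\item a flag of color $x$ lies on a cell of size $k(x)$ if $x$ is
finite, and on no cell otherwise.
\end{itemize}
By (iii), the color of a flag depends only on its triple. So it makes
sense to say that a graph isomorphism preserving the cells also
preserves the colors.

\begin{lem}[Fans]\label{lem:fans}
Let $a,a'$ be flags of the same color, in two stars isomorphic to $w$.
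There is a unique isomorphism between their fans sending $a$ to $a'$,
and it extends to the stars.
\end{lem}

\begin{proof}
Walk from $a$ in both directions, applying $s_1$ and $s_2$ alternately.
The colors met are dictated by $r_1$ and $r_2$. If all colors of $D$
are finite, the walk closes after exactly $2d$ steps. Otherwise it
traces a path, and stops in each direction at the first infinite color.
The same holds for $a'$, which proves the first claim. The two stars
have the same number of fans of each isomorphism class, so their
remaining fans can be matched.
\end{proof}

\begin{lem}[Encoding]\label{lem:encoding}
Let $\Gamma$ be a transitive plane graph and $G\leq\Aut$ a transitive
group. With its $G$-colors, $\Gamma$ realizes some pair $(S,k)$. The
labeling scheme of $(\Gamma,G)$ can be computed from $S$ alone.
\end{lem}

\begin{proof}
The triple of $s_ia$ is determined by the triple of $a$ and the borders
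of the cells. Since $G$ permutes these borders, $s_i$ induces an
involution $r_i$ on colors. Let $w$ list the colors around one vertex,
and let $k$ give the sizes of the cells. By transitivity, every star is
isomorphic to $w$ and every color occurs in $w$. Conditions (i)--(iii)
and the validity of $k$ are inherited from the flags. Discs are unions
of cells by Lemma~\ref{lem:faces}.

Two edges, or two cells, are in the same $G$-orbit exactly when they
carry a common color. So $\xi_i$ is the orbit of $x_{2i}$ under
$r_0,r_2$, and $\phi_i$ is $[x_{2i}]$ or $\infty$. The two readings in
an edge neighborhood start from flags $a$ and $s_0s_2a$, of colors $x$
and $r_0r_2x$. By Lemma~\ref{lem:fans}, we obtain them, up to
reordering and reversal of fans, by reading $w$ from any occurrences of
these two colors, each time towards the corner containing the
occurrence.
\end{proof}

\begin{rmk}[Border automata]\label{rmk:automaton}
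The colors play the role of the states of the border automaton of
\cite{Ren}, and $r_1r_0$ that of its step along a face. That automaton
may have fewer states, as it identifies flags under all symmetries of
$(\xi,\phi)$. It is by definition computed from $(\xi,\phi,\eta)$, and
so is the form of the primitive type vector derived from it. Both can
therefore be output as well, but we use neither.
\end{rmk}

\subsection{Examples}

\begin{exm}
With a single finite color, the primitive type vector is $[n,\dots,n]$,
and we obtain the regular tilings. With a single infinite color, we
obtain the regular tree.
\end{exm}

\begin{exm}
Let $d=3$, $D=\{a,b,c\}$ and $r_0=\mathrm{id}$. First take $w=cbaabc$,
with $a,b$ finite, $r_1=(a\,b)$ and $r_2=(b\,c)$. The primitive type
vector is $[2n,2n,\infty]$, and $n=2$ gives the infinite ladder. Next
take $w=baabcc$, with only $a$ finite and $r_2=(a\,b)$. The star has
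two fans, the primitive type vector is $[n,\infty,\infty]$, and the
graph is a tree of $n$-gons joined by single edges.
\end{exm}

\subsection{Realization}

For $c\geq 1/2$, let $\X$ be the unit sphere, the Euclidean plane or
the hyperbolic plane according as $c<1$, $c=1$ or $c>1$. Let $\ell$ be
$2\arccos c$, $1$ or $2\,\mathrm{arcosh}\,c$ respectively. If
$3\leq n\leq\infty$ and $\cos(\pi/n)\leq c$, then $\X$ contains a
convex regular $n$-gon of side $\ell$, and its angle is
\[
\theta_n(c)=2\arcsin\frac{\cos(\pi/n)}{c}.
\]
For $n=\infty$, this polygon is a half-plane when $c=1$ and is
inscribed in a horocycle when $c>1$.

\begin{lem}[Angles]\label{lem:angles}
Let $k_1\leq\dots\leq k_d$ be the entries of the type vector of a valid
type. There is a unique $c\geq\cos(\pi/k_d)$ such that
$\sum_i\theta_{k_i}(c)=2\pi$.
\end{lem}

\begin{proof}
The sum decreases strictly and continuously to $0$, so it suffices to
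show that it is at least $2\pi$ at $c=\cos(\pi/k_d)\leq 1$. There
$\theta_{k_d}=\pi$ and $\theta_{k_i}\geq\pi-2\pi/k_i$. This is enough
if $d\geq 4$ or $k_1\geq 4$.

Let $d=3$ and $k_1=3$. Put $h(x)=k(r_2x)$, so that $h(r_0x)=h(x)$.
Whenever $k(x)=3$, the numbers $h(x)$ and $h(r_1x)$ are the sizes at
the two other corners of $w$, namely $k_2$ and $k_3$ in some order. If
$k_2\neq k_3$, then $h$ alternates between them under $r_1r_0$, which
contradicts $(r_1r_0)^3x=x$. So $k_2=k_3$, and two of the angles equal
$\pi$.
\end{proof}

\begin{thm}[Existence]\label{thm:existence}
For every flag scheme $S$ and every valid type $k$, the pair $(S,k)$ is
realized by a tiling of $\X$ by regular polygons.
\end{thm}

\begin{proof}
Fix $c$ by Lemma~\ref{lem:angles}. We shall glue together colored
polygons in all possible positions, and keep one component of the
result.

A \emph{frame} is a segment of length $\ell$ in $\X$ with a chosen end
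and a chosen side. Let $Y$ be the set of pairs $(x,q)$ of a color and a
frame. Such a pair determines the regular $k(x)$-gon $P(x,q)$ built on
the chosen side of $q$. Define involutions by
$s_i(x,q)=(r_ix,q^{(i)})$, where $q^{(0)}$ has the other end, $q^{(2)}$
has the other side, and $q^{(1)}$ is the other frame of $P(x,q)$ at the
same corner. As before, $s_1$ is defined only for finite $x$, and
$s_0s_2=s_2s_0$.

\emph{Vertices.} A \emph{placed star} is a sequence $(x_j,q_j)$,
$1\leq j\leq 2d$, obtained by laying out $w$ around a point:
$q_{2i}=q_{2i-1}^{(2)}$, and $q_{2i},q_{2i+1}$ are the two frames at a
corner of $P(x_{2i},q_{2i})$. As the angles add up to $2\pi$, the
sequence closes up and its $2d$ frames are distinct. A placed star is a
union of orbits of $s_1,s_2$. Each such orbit lies in at least one and
at most $2d$ placed stars.

Let $Z=Y\times\Nat$, with the $s_i$ acting on the first factor. Take
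countably infinitely many copies of every placed star. For each orbit
$O$ of $s_1,s_2$ in $Y$, number by $\Nat$ the copies containing $O$,
and replace $O$ by $O\times\{n\}$ in the $n$-th one. This partitions
$Z$ into placed stars. Extend $s_1$ to an involution $\bar s_1$ of all
of $Z$ by exchanging the positions $2i$ and $2i+1$ in each of them.

\emph{Faces.} Both $s_0$ and $\bar s_1$ preserve the polygon $P(x,q)$.
Each of their orbits in $Z$ maps bijectively onto the frames of its
polygon. For a finite polygon this follows from $(r_1r_0)^{k(x)}x=x$,
and for an infinite one from the fact that its frames form an infinite
path. Take one copy of the polygon for each orbit, so that $Z$ is the
set of frames of these copies. Glue the side $\{z,s_0z\}$ to the side
$\{s_2z,s_2s_0z\}$. They are the same segment of $\X$, with the two
polygons on opposite sides. The corners glued around a vertex are those
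of one placed star.

We obtain a surface $M$ with a local isometry $M\to\X$. There are
finitely many shapes of polygon, and the symmetries of each are
transitive on its sides. So for some $\varepsilon>0$, every
$\varepsilon$-ball of $M$ is isometric to a ball of $\X$, and $M$ is
complete. Each component of $M$ is thus a covering of $\X$. As $\X$ is
simply connected, \emph{each component is a tiling of $\X$}.

Consider the graph of one such tiling. It is connected, because the
border of each tile is. It is simple, because each edge is the unique
shortest path between its ends (on the sphere, $\ell\leq 2\pi/3$). The
sectors of radius $\ell/2$ at the corners of a tile lie in the tile and
do not overlap, so distinct vertices are at distance at least $\ell$.
We therefore have a plane graph. Its cells are the finite tiles, and
every disc is a union of them. Its flags are elements of $Z$, and their
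colors make it a realization.
\end{proof}

\begin{thm}[Coherence]\label{thm:coherence}
Let $a,a'$ be flags of the same color in realizations $\Gamma,\Gamma'$
of $(S,k)$. Some isomorphism $\Gamma\to\Gamma'$ preserves cells and
colors and sends the triple of $a$ to that of $a'$.
\end{thm}

\begin{proof}
Let $B,B'$ be the blocks of $a,a'$. A \emph{germ} at a vertex $v$ of
$B$ is an isomorphism $\psi$ from the fan of $B$ at $v$ onto a fan of
$\Gamma'$. By Lemma~\ref{lem:fans}, it is determined by the image of
one flag, which may be any flag of the same color.

Let $vu$ be an edge of $B$ and $b$ a flag of this edge at $v$.
\emph{Transport} $\psi$ to the germ at $u$ which sends $s_0b$ to
$s_0\psi(b)$. Replacing $b$ by $s_2b$ gives the same germ, since
$s_0s_2=s_2s_0$. Transporting back returns $\psi$. So does transporting
around a cell of size $n$ with a flag $b$ at $v$. Indeed, the resulting
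germ sends $b=(s_1s_0)^nb$ to $(s_1s_0)^n\psi(b)$, and this is
$\psi(b)$ because the cell of $\psi(b)$ also has size $n$.

By Lemma~\ref{lem:blocks}, transport along a walk in $B$ therefore
depends only on the ends of the walk. Transporting the germ
$a\mapsto a'$ to every vertex gives a map from the flags of $B$ to
those of $B'$ which preserves colors and commutes with $s_0,s_1,s_2$.
The same construction from $a'$ gives its inverse, since the flags of a
block form one orbit. So the colored blocks are isomorphic, with
$a\mapsto a'$.

At each vertex of $B$, extend the germ to the whole star by
Lemma~\ref{lem:fans}. This matches the other blocks at that vertex with
the other blocks at its image. By what we have just proved, the map
extends to each of these blocks. Continue outwards from $B$. The blocks
of each graph are arranged in a tree, so each block of $\Gamma$ and of
$\Gamma'$ is reached exactly once, and we obtain the required
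isomorphism.
\end{proof}

Write $\Gamma(S,k)$ for the unique realization of $(S,k)$, and $G(S,k)$
for its group of automorphisms preserving cells and colors. Every color
occurs at every vertex. Taking $\Gamma'=\Gamma$ in
Theorem~\ref{thm:coherence} thus shows that \emph{$G(S,k)$ is
transitive, and the given colors are its $G(S,k)$-colors}.

\subsection{Enumeration}

\begin{thm}[Enumeration]\label{thm:enum}
There is an algorithm which, given $d\geq 2$, enumerates the transitive
TLF-planar graphs of degree $d$, with their labeling schemes and
primitive type vectors. For $d\geq 3$, it outputs a finite list of flag
schemes $S$, each with a labeling scheme and a primitive type vector,
such that:
\begin{enumerate}
\item[(a)] for every valid type $k$, the graph $\Gamma(S,k)$ is
TLF-planar, transitive and of degree $d$, and has the listed labeling
scheme under $G(S,k)$;
\item[(b)] every transitive TLF-planar graph $\Gamma$ of degree $d$,
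with any transitive group $G\leq\Aut$, is some $\Gamma(S,k)$, and the
labeling scheme listed with $S$ is that of $(\Gamma,G)$;
\item[(c)] every ball of $\Gamma(S,k)$ can be computed from $(S,k)$;
\item[(d)] it is decidable whether two pairs give isomorphic graphs, so
each graph can be listed exactly once.
\end{enumerate}
\end{thm}

\begin{proof}
Remark~\ref{rmk:two} settles $d=2$. For $d\geq 3$, a flag scheme has at
most $2d$ colors. List all flag schemes by checking (i)--(iii). Attach
to each its primitive type vector and the labeling scheme computed in
Lemma~\ref{lem:encoding} (see also Remark~\ref{rmk:automaton}). Then
(a) follows from Theorems~\ref{thm:existence} and~\ref{thm:coherence},
and (b) from Lemma~\ref{lem:encoding} and Theorem~\ref{thm:coherence}.

(c) The sign of $c-1$ is that of the rational number
$\sum_i(1-2/k_i)-2$, and $c$ is computable to any precision by
bisection. In the proof of Theorem~\ref{thm:existence}, the block of a
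flag is its orbit under $s_0,s_1,s_2$, which can be followed in $Y$.
Approximate coordinates suffice, since two vertices are equal or at
distance at least $\ell$. So we can compute the balls of each colored
block. We assemble them along the tree of blocks, attaching at each
vertex one block for each missing fan of $w$.

(d) Call $(S',k')$ a \emph{quotient} of $(S,k)$ if some map
$\pi:D\to D'$ commutes with the $r_i$, satisfies $k'\pi=k$, and turns
$w$ into a star isomorphic to $w'$. There are finitely many quotients,
and they can be computed. Recolored by $\pi$, the graph $\Gamma(S,k)$
realizes $(S',k')$. So two pairs with a common quotient give isomorphic
graphs. Conversely, if $\Gamma$ realizes $(S,k)$, its colors are the
orbits of a subgroup of $\Aut$. The pair encoding $(\Gamma,\Aut)$ is
then a quotient of $(S,k)$, and by Lemma~\ref{lem:faces} it depends
only on the abstract graph. Hence two pairs give isomorphic graphs if
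and only if they have a common quotient.
\end{proof}

In particular, we can find all the pairs $(S',k')$ realized by a given
$\Gamma(S,k)$, and so all its labeling schemes. Indeed, $k'$ must take
the same values as $k$, which leaves finitely many candidates to test
by (d).

\begin{cor}[Cayley checking]\label{cor:cayley}
One can decide whether a graph of the enumeration is a Cayley graph,
and find presentations of all the groups of which it is one.
\end{cor}

\begin{proof}
The graphs of degree $2$ are Cayley graphs of cyclic groups and, with
two alternating colors, of dihedral groups. Let $d\geq 3$. The groups
sought are the subgroups of $\Aut$ acting simply transitively on $V$.
Call a flag scheme \emph{free} if no color occurs on two different
edges of $w$. A simply transitive group $G$ is encoded by a pair
$(S,k)$ with $S$ free. Conversely, if $S$ is free, an element of
$G(S,k)$ fixing a vertex fixes its neighbors and is therefore trivial.
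So $G(S,k)$ is simply transitive, and equals any transitive group that
it contains.

The groups sought are thus the $G(S,k)$ for the free pairs realized by
$\Gamma$, which we can list. The $d$ edges leaving a vertex give
generators. By Lemma~\ref{lem:faces}(a), defining relations are given
by the reversal of these edges and the borders of the cells at that
vertex.
\end{proof}

\section*{Discussion}

The difficulty of this class is that the order of the fans around a
cut-vertex is not preserved by the automorphisms. Leaving $s_1$
undefined on the infinite faces removes this order from the code. It is
restored arbitrarily in Theorem~\ref{thm:existence}, and
Theorem~\ref{thm:coherence} shows that the choice does not affect the
graph. We have not recomputed the tables of \cite{Ren}, which count
labeling schemes rather than flag schemes. For graphs with several
orbits of vertices, the obstacle to the same approach comes at the
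start: Lemma~\ref{lem:frag} fails, and the finite faces need no longer
be invariant.

\end{document}
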